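\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\R}{\mathbb R}
\newcommand{\Le}{\mathscr L}
\renewcommand{\H}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\pc}{\psi_\circ}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}
\newtheorem{ttt}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title{ON THE OPTIMAL GAUGE IN THE LUZIN $N$-PROPERTY FOR SOBOLEV MAPPINGS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\varphi,\psi$ be gauge functions. A mapping has the $(\varphi,\psi)$-$N$-property if it sends $\H^\varphi$-null sets to $\H^\psi$-null sets. For $kp>n$, $1<p<\infty$, we find all pairs $(\varphi,\psi)$ for which every mapping in $W^k_p(\R^n,\R^d)$ has this property. The condition is $\psi_*=O(\varphi)$ at zero, where $\psi_*$ is computed from $\psi$ by an explicit formula. Neither the gauges nor the dimensions are restricted.

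In particular, for $k>1$ a set of zero measure in the critical dimension $\tau_*=n-(k-1)p\in(0,d)$ is mapped to a null set for the gauge $t^{\tau_*}(\log\frac1t)^{-\tau_*(p-1)/p}$, and this is sharp.

The criterion is proved for fractional and Sobolev--Lorentz spaces too. It shows that the $N$-property in dimension $\tau_*$, known for $\nabla^kv\in L_{p,1}$, fails for $L_{p,q}$ whenever $q>1$. We also obtain a Fubini type version.

\medskip\noindent{\bf Key words:} {\it Luzin $N$-property, Hausdorff measure, gauge function, Bessel potentials, Sobolev--Lorentz mappings}
\end{abstract}

\section{Introduction}

A mapping of $\R^n$ into itself has the Luzin $N$-property if the image of every Lebesgue null set is a null set. Change of variables formulas rest on this property. It holds in $W^1_p$ for $p>n$, and it may fail for continuous mappings in $W^1_n$, $n\ge2$ (see \cite{MM}). It is restored if the gradient lies in the Lorentz space $L_{n,1}$ \cite{KKM}.

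Sets of lower dimension can be expanded. The possible increase of Hausdorff dimension was estimated by Gehring and V\"ais\"al\"a \cite{GV} for quasiconformal mappings, by Kaufman \cite{Kau} for $W^1_p$, and by Hencl and Honz\'{\i}k \cite{HH} for higher and fractional smoothness. For later work on dimensions see \cite{AC,Ty}. Here we are concerned with the finer question about measures.

Throughout the paper $n,d\ge1$, $\al>0$ and $1<p<\infty$. Let $K_\al$ be the Bessel kernel, $\widehat{K_\al}(\xi)=(1+4\pi^2|\xi|^2)^{-\al/2}$. The space $\Le^\al_{p,q}=\Le^\al_{p,q}(\R^n,\R^d)$ consists of the mappings $K_\al*f$ with $f$ in the Lorentz space $L_{p,q}$. For $q=p$ this is the potential space $\Le^\al_p$, which equals $W^\al_p$ for integer $\al$. We always use continuous representatives. Put
\[
\tau_*=n-(\al-1)p,\qquad \beta=\al-\frac np=1-\frac{\tau_*}p,\qquad
\sigma(\tau)=\begin{cases}\tau,&\tau\ge\tau_*,\\[2pt] \frac{p\tau}{\al p-n+\tau},&\tau<\tau_*.\end{cases}
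\]

A {\it gauge} is a continuous nondecreasing function $h:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$, and $\H^h$ is the associated Hausdorff measure. A mapping $v$ has the {\it $(\varphi,\psi)$-$N$-property} if $\H^\varphi(E)=0$ implies $\H^\psi(v(E))=0$. For the gauges $t^\tau$, $t^\sigma$ we speak of the $(\tau,\sigma)$-$N$-property. Ferone, Korobkov and Roviello proved the following.

\begin{ttt}[see \cite{FKR}]\label{T0}
Let $0<\tau\le n$.
\begin{itemize}
\item[(i)] If $\al p>n$ and $\tau\ne\tau_*$, all mappings in $\Le^\al_p$ have the $(\tau,\sigma(\tau))$-$N$-property. For $\tau=\tau_*$ this can be false.
\item[(ii)] If $\al p\ge n$, all mappings in $\Le^\al_{p,1}$ have this property, also for $\tau=\tau_*$.
\end{itemize}
\end{ttt}

For integer $\al$ the positive part of (i) had been announced by Alberti, Cs\"ornyei, D'Aniello and Kirchheim \cite{Alb}, and the case $\al p=n$ of (ii) is in \cite{KK}; see also \cite{BKK}. The counterexample in \cite{FKR} is given for $W^2_3(\R^4)$. It comes from a lacunary series on a line, and this mechanism needs $p>2$. So Theorem~\ref{T0} does not tell for which parameters the critical property fails, what replaces it, or whether $L_{p,1}$ is really needed.

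General gauges have been studied for spaces of first order. Cianchi, Korobkov and Kristensen \cite{CKK} gave a sufficient condition for the $(\varphi,\psi)$-$N$-property of Orlicz--Sobolev mappings and examined its sharpness in examples. For $W^1_p$, $p>n$, it reads $\psi\bigl(r^{1-n/p}\varphi(r)^{1/p}\bigr)=\varphi(r)$.

We give a condition which is necessary and sufficient, for arbitrary gauges and every order $\al\ge1$. Let $\al p>n$ and $1\le q\le p$. With $q'=q/(q-1)$, put
\[
m=\begin{cases}\min(n,d),&\al\ge1,\\ d,&\al<1,\end{cases}
\qquad
\rho=\begin{cases}q',&\al>1,\\ \infty,&\al\le1.\end{cases}
\]
Given a gauge $\psi$, define
\[
\pc(t)=\inf_{0<u\le t}\Bigl(\frac tu\Bigr)^m\psi(u),\qquad
S(t)=1+\biggl(\int_t^1\Bigl(\frac{\pc(u)}{u^{\tau_*}}\Bigr)^{\rho/p}\,\frac{du}u\biggr)^{1/\rho}.
\]
For $\rho=\infty$ the last term means $\sup_{t<u<1}(\pc(u)/u^{\tau_*})^{1/p}$. Note that $\pc=\psi$ if $\psi(t)/t^m$ is nonincreasing. The function $tS(t)^{-1/\beta}$ is continuous and strictly increasing, so we can define $\psi_*$ near zero by
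\begin{equation}\label{star}
\psi_*\bigl(t\,S(t)^{-1/\beta}\bigr)=\pc(t),\qquad 0<t<1.
\end{equation}

\begin{ttt}\label{T1}
Let $\al\ge1$, $\al p>n$, $1\le q\le p$, and let $\varphi,\psi$ be arbitrary gauges. All mappings in $\Le^\al_{p,q}(\R^n,\R^d)$ have the $(\varphi,\psi)$-$N$-property if and only if
\begin{equation}\label{crit}
\limsup_{r\to0}\frac{\psi_*(r)}{\varphi(r)}<\infty .
\end{equation}
The same equivalence holds for $0<\al<1$, provided that
\begin{equation}\label{ind}
\pc(t)/t^s\ \text{ is nonincreasing for some } s<n/\al .
\end{equation}
\end{ttt}

\begin{rem}\label{R1}
Let $\psi(t)=t^{\sigma}$ with $\sigma=\sigma(\tau)\le m$. If $\tau<\tau_*$, then $S(t)$ is comparable to $t^{(\sigma-\tau_*)/p}$, and $tS(t)^{-1/\beta}$ to $t^{\sigma/\tau}$. If $\tau>\tau_*$, or if $\tau=\tau_*$ and $\rho=\infty$, then $S$ is bounded. In all these cases $\psi_*(r)$ is comparable to $r^\tau$. For $\al<1$ the proof of sufficiency uses only $s<\tau_*$ in \eqref{ind}, and $\tau_*>n/\al=\sigma(n)$. So we recover Theorem~\ref{T0} for $\al p>n$. For $\al=1$ and $\psi=\pc$, the sufficiency of \eqref{crit} is the result of \cite{CKK} quoted above.
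\end{rem}

\begin{rem}
Condition \eqref{ind} is automatic if $d<n/\al$. The case which Theorem~\ref{T1} leaves open is that of $\al<1$, $d\ge n/\al$ and gauges violating \eqref{ind}, such as $t^{n/\al}\log\frac1t$.
\end{rem}

In the limiting case $\al p=n$ the answer has a different form.

\begin{ttt}\label{T2}
Let $\al\ge1$, $\al p=n$, and let $\varphi,\psi$ be arbitrary gauges. All mappings in $\Le^\al_{p,1}(\R^n,\R^d)$ have the $(\varphi,\psi)$-$N$-property if and only if
\begin{equation}\label{crit0}
\limsup_{t\to0}\frac{\pc(t)}{\min(t^p,\varphi(t))}<\infty .
\end{equation}
\end{ttt}

\subsection{The limiting case $\tau=\tau_*$}

The loss in the critical dimension is an exact power of the logarithm. In the next statement gauges are specified near zero, and a property is said to hold if all mappings of the space have it.

\begin{cor}\label{C1}
Consider $\Le^\al_{p,q}(\R^n,\R^d)$ with $\al>1$, $\al p>n$, $1<q\le p$ and $\tau_*>0$.
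\begin{itemize}
\item[(i)] Let $\tau_*<d$ and $h(t)=t^{\tau_*}(\log\frac1t)^{-\tau_*/q'}$. The $(t^{\tau_*},\psi)$-$N$-property holds for $\psi=h$, and it fails whenever $\psi(t)/h(t)\to\infty$ as $t\to0$.
\item[(ii)] Let $\tau_*\le d$. The $(\varphi,t^{\tau_*})$-$N$-property holds if and only if
\[
r^{\tau_*}\bigl(\log\tfrac1r\bigr)^{\tau_*/(\beta q')}=O(\varphi(r))\qquad\text{as }r\to0 .
\]
\item[(iii)] Let $\psi(t)/t^m$ be nonincreasing and $\psi(t)/t^\delta$ nondecreasing for some $\delta>0$. The $(\psi,\psi)$-$N$-property holds if and only if
\[
\int_0^1\Bigl(\frac{\psi(t)}{t^{\tau_*}}\Bigr)^{q'/p}\,\frac{dt}t<\infty .
\]
\end{itemize}
\end{cor}

\begin{proof}
Condition \eqref{crit} says that $\pc(t)/\varphi(tS(t)^{-1/\beta})$ is bounded near zero. For $\psi=h$ the function $S(t)$ is comparable to $(\log\frac1t)^{\beta/q'}$, so for $\varphi(t)=t^{\tau_*}$ this ratio is comparable to $1$. If $\psi/h\to\infty$, then $\pc/h\to\infty$ and $S(t)\ge c(\log\frac1t)^{\beta/q'}$, so the ratio is unbounded. In (ii), $S(t)$ is comparable to $(\log\frac1t)^{1/q'}$. In (iii) the ratio lies between $S(t)^{\delta/\beta}$ and $S(t)^{m/\beta}$.
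\end{proof}

For example, all functions in $W^2_3(\R^4)$ send $\H^\varphi$-null sets to sets of length zero exactly when $r\log\frac1r=O(\varphi(r))$. For $q=p$ the integral in (iii) is the Havin--Maz'ya integral which compares $\H^\psi$ with the $(\al-1,p)$-capacity (see \cite[Section 5.1]{AH}).

For power gauges we can cover the whole Lorentz scale. It turns out that neither part of Theorem~\ref{T0} extends to a larger second exponent.

\begin{ttt}\label{T3}
Let $\al\ge1$, $\al p>n$, $1\le q\le\infty$, $0<\tau\le n$ and $\sigma(\tau)\le d$. All mappings in $\Le^\al_{p,q}(\R^n,\R^d)$ have the $(\tau,\sigma(\tau))$-$N$-property if and only if one of the following holds:
\[
\text{\rm(a) }\tau>\tau_*\text{ or }\tau=n;\qquad
\text{\rm(b) }\tau=\tau_*\text{ and }q=1;\qquad
\text{\rm(c) }\tau<\tau_*\text{ and }q\le p.
\]
\end{ttt}

\subsection{A Fubini type theorem for $N$-properties}

In \cite{FKR}, following \cite{HKK}, the $N$-property is strengthened to a statement about almost all fibres, called the $N_*$-property. This extends to general gauges, and so to the critical dimension.

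\begin{ttt}\label{T4}
Let $\al,p,q,\psi$ be as in Theorem~\ref{T1}, with $\pc\not\equiv0$. Let $v\in\Le^\al_{p,q}(\R^n,\R^d)$, $\H^{\psi_*}(E)=0$ and $0<\theta<1$. Then
\[
\H^{\psi_*^{1-\theta}}\bigl(E\cap v^{-1}(y)\bigr)=0\qquad\text{for $\H^{\pc^\theta}$-almost all }y\in\R^d .
\]
\end{ttt}

Let us indicate the origin of the tools. From \cite{FKR} we take the splitting of $v$ into a smooth part and a small part, and of a potential into a near part and a far part. In place of the trace inequalities used there, we run a stopping time argument on a grid adapted to $\psi$. It combines Frostman's construction, in a form close to the regular families of \cite{BKK}, with the classical proof of Carleson's embedding theorem. The counterexamples are built on nested cubes, as in \cite{Pon,GV}, and from series of bump functions, as in \cite{Kau}. Their particular feature is that the slope $B$ of the mapping grows by small steps over many generations. The cost of a step is linear in the increment of $B^\beta$, and optimising the steps by duality produces the function $S$.

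\section{Preliminaries}

Cubes have sides parallel to the axes, $\ell(Q)$ is the sidelength of $Q$, and $2Q$, $3Q$ are the concentric enlargements. By $Q/L$ we mean $\{x/L:x\in Q\}$. The Hausdorff content $\H^h_\infty$ has the same null sets as $\H^h$. Constants $C,c>0$ may depend on the exponents, the dimensions and the gauges, but not on $v$ or $\e$. We write $A\sim B$ if $cA\le B\le CA$.

We use the quasinorm
\[
\|f\|_{L_{p,q}}=\Bigl(\int_0^\infty\lambda^{q-1}\bigl(\meas\{|f|>\lambda\}\bigr)^{q/p}\,d\lambda\Bigr)^{1/q},
\]
with the usual change for $q=\infty$, and $\|f\|_{L_{p,q}(F)}=\|1_Ff\|_{L_{p,q}}$. The Hardy--Littlewood maximal operator $\mathcal M$ is bounded on $L_{p,q}$. If $q\le p$, then $L_{p,q}\subset L_p$, the class $C_0^\infty$ is dense in $L_{p,q}$, and Minkowski's inequality in $l_{p/q}$ gives
\begin{equation}\label{add}
\sum_i\|f\|^p_{L_{p,q}(F_i)}\le\|f\|^p_{L_{p,q}(\bigcup F_i)}\qquad\text{for disjoint sets }F_i .
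\end{equation}
The last inequality holds for $p=q=1$ as well.

\subsection{On gauges and the associated scales}\label{scales}

Let the assumptions of Theorem~\ref{T1} or Theorem~\ref{T2} hold. In the second case $\beta=0$, and we put $q=1$, $\rho=\infty$, $\psi_*=\pc$.

The function $\pc(t)=\inf_{0<\lambda\le1}\lambda^{-m}\psi(\lambda t)$ is nondecreasing, $\pc\le\psi$, and $\pc(t)/t^m$ is nonincreasing. Hence either $\pc\equiv0$ or $\pc$ is a gauge. Assume the latter. By \eqref{star}, $\psi_*(r)/r^m$ is nonincreasing too. So multiplying $\psi$ by a constant changes $\psi_*$ by a bounded factor, and we may assume that $\pc(1)=1$.

Fix a power of two $M\ge4^n$ so large that
\begin{equation}\label{M}
M^{n-\tau_*}\ge2^{p+1}4^n\ \text{ if }\al>1,\qquad M^{(n-\al s)/\beta}\ge2\cdot8^n\ \text{ if }\al<1 .
\end{equation}
(The size of $M$ matters only in Section~\ref{S4}.) For $k\ge0$ put
\[
t_k=M^{-k},\qquad\psi_k=\pc(t_k),\qquad a_k=\bigl(\psi_k/t_k^{\tau_*}\bigr)^{1/p},\qquad S_k=\|(a_0,\dots,a_k)\|_{l_\rho}.
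\]
Let $r_k$ be the largest integer power of two not exceeding $t_kS_k^{-1/\beta}$. If $\beta=0$, let $r_k=t_k$. We have $1\le\psi_k/\psi_{k+1}\le M^m$. Hence $a_{k+1}\sim a_k$ and $S_{k+1}\sim S_k\sim S(t_k)$. It follows that
\begin{equation}\label{rk}
r_0=1,\qquad2\le r_k/r_{k+1}\le C,
\end{equation}
that $r_k\le t_k$, and that $\psi_*(r_k)\sim\psi_k$ for large $k$. As $\varphi$ is monotone, \eqref{crit} is equivalent to
\begin{equation}\label{dcrit}
\liminf_{k\to\infty}\varphi(r_k)/\psi_k>0 .
\end{equation}
Likewise, \eqref{crit0} is equivalent to \eqref{dcrit} together with $\sup_ka_k<\infty$.

\begin{lem}\label{Lc}
Let $c_j=(\psi_j/r_j^{\tau_*})^{1/p}$. If $\beta=0$, assume that $\sup_ka_k<\infty$. Then
\[
\|(c_0,\dots,c_k)\|_{l_\rho}\le C\,t_k/r_k .
\]
\end{lem}

\begin{proof}
We have $c_j=a_j(t_j/r_j)^{1-\beta}$. If $0<\beta\le1$, then $c_j\le Ca_jS_k^{(1-\beta)/\beta}$ for $j\le k$, so the norm is at most $CS_k^{1/\beta}\le Ct_k/r_k$. If $\beta=0$ or $\beta>1$, then $c_j\le a_j$ and $S_k$ is bounded; in the second case this is because $\tau_*<0$.
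\end{proof}

Let $\D_k$ be the grid of half-open dyadic cubes of side $r_k$, and $\D=\bigcup_{k\ge0}\D_k$. For $Q\in\D_k$ and $j\le k$, let $Q_j$ be the cube of $\D_j$ containing $Q$. By $\langle g\rangle_Q$ we denote the mean value of $g$ over the tripled cube $3Q$.

\subsection{On potential spaces $\Le^\al_{p,q}$}

For a cube $U$ put
\[
\omega_v(U)=\begin{cases}\|\nabla v\|_{L_{n,1}(U)},&\al\ge1,\\ \diam v(U),&\al<1.\end{cases}
\]
The following three lemmas are proved in the Appendix. In the first two, $v\in\Le^\al_{p,q}$ with $\al,p,q$ as in Theorem~\ref{T1} or Theorem~\ref{T2}.

\begin{lem}\label{Lloc}
Let $r_k$ be any powers of two satisfying \eqref{rk}, and let $0<\e<1$. There are a number $L\ge1$ and a function $g\ge0$ with $\|g\|_{L_{p,q}}\le\e$ such that for all $k$ and all $Q\in\D_k$
\begin{equation}\label{loc}
\omega_v(Q/L)\le C\Bigl[r_k+r_k^\beta\|g\|_{L_{p,q}(3Q)}+r_k\sum_{j<k}r_j^{\al-1}\langle g\rangle_{Q_j}\Bigr].
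\end{equation}
For $\al=1$ the sum is absent. The constant $C$ does not depend on $L$.
\end{lem}

\begin{lem}\label{Lcov}
If $\omega_v(U)\le At$, then $\diam v(U)\le CAt$ and $\H^\psi_\infty(v(U))\le C(A)\,\pc(t)$.
\end{lem}

\begin{lem}\label{Lsum}
Let $\al>0$ and $1\le q\le\infty$. Let $u_j\in C_0^\infty(\R^n)$ be a finite or infinite sequence, and let $A,h_j,\ell_j,V_j$ be positive numbers such that $\ell_j\le A$, $V_{j+1}\le V_j/2$ and
\[
\meas(\supp u_j)\le AV_j,\qquad|\nabla^iu_j|\le Ah_j\ell_j^{-i}\quad(0\le i\le\al+1).
\]
If the sequence $\gamma_j=h_j\ell_j^{-\al}V_j^{1/p}$ belongs to $l_q$, then $\sum_ju_j\in\Le^\al_{p,q}$.
\end{lem}

\subsection{On Frostman type coverings}

Suppose that every cube $Q$ of a system $\D=\bigcup_{k\ge0}\D_k$ of nested grids has a weight $\wt(Q)>0$. The weight of a family is the sum of the weights of its members. Call $\mu:\D\to[0,\infty)$ {\it admissible} if
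\[
\mu(Q)\le\wt(Q),\qquad\sum_{Q\in\D_0}\mu(Q)\le1,\qquad\sum_i\mu(P_i)\le\mu(Q)\ \text{ for disjoint }P_i\subset Q .
\]

\begin{lem}\label{Lfr}
Let $f:\D\to[0,\infty)$, and suppose that $\sum_Qf(Q)\mu(Q)\le\delta<1$ for all admissible $\mu$. Then there is a family $\mathcal C\subset\D$ of weight at most $\delta$ such that every $P\in\D$ with $\sum_{Q\supset P}f(Q)>1$ lies in a member of $\mathcal C$.
\end{lem}

\begin{proof}
Let $P_1,P_2,\dots$ be the maximal cubes with this property. Choose numbers $\mu_1,\mu_2,\ldots\ge0$ one after another, each as large as the constraints $\sum_{P_i\subset Q}\mu_i\le\wt(Q)$, $Q\in\D$, allow. Only finitely many cubes contain $P_i$, so after the $i$-th step the constraint is an equality for one of them. Let $\mathcal C$ consist of the maximal cubes for which equality holds in the end. They are disjoint, so the weight of $\mathcal C$ is at most $\sum_i\mu_i$.

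Put $T=\mu_1+\dots+\mu_N$. The function
\[
\mu(Q)=\frac1{\max(1,T)}\sum_{i\le N,\ P_i\subset Q}\mu_i
\]
is admissible, and $\min(1,T)\le\sum_Qf(Q)\mu(Q)\le\delta$. Hence $T\le\delta$ for every $N$.
\end{proof}

\section{Proofs of $N$-properties (sufficiency in Theorems~\ref{T1}--\ref{T2})}

Suppose first that $\pc\equiv0$. By Lemma~\ref{Lloc} with $r_k=2^{-k}$, the space $\R^n$ is a countable union of cubes with finite $\omega_v$. Then Lemma~\ref{Lcov} gives $\H^\psi(v(\R^n))=0$.

From now on $\pc\not\equiv0$, and we use the notation of Subsection~\ref{scales}. In this section we assume that $\sup_ka_k<\infty$ if $\beta=0$, and we put $\wt(Q)=\psi_k$ for $Q\in\D_k$.

\subsection{The far part of the potential for $\al>1$}

Let $\al>1$, so that $\tau_*<n$. Fix $\kappa\in(\tau_*,n)$ and put
\[
\Gamma_k=r_k^{\kappa-n}\max_{i\le k}\frac{\psi_i}{r_i^\kappa},\qquad b_k=r_k^{\al-1}\Gamma_k^{1/p},\qquad e(Q)=\Gamma_k^{-1/p}\langle g\rangle_Q\quad(Q\in\D_k).
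\]
Then
\begin{equation}\label{Gam}
\psi_k\le\Gamma_kr_k^n,\qquad\Gamma_{k+1}\ge2^{n-\kappa}\Gamma_k .
\end{equation}
Further,
\[
b_k=\max_{i\le k}c_i\,(r_k/r_i)^{(\kappa-\tau_*)/p}\le\sum_{i\le k}c_i\,2^{-(k-i)(\kappa-\tau_*)/p}.
\]
By Young's inequality and Lemma~\ref{Lc}, $\|(b_0,\dots,b_k)\|_{l_{q'}}\le Ct_k/r_k$. So for $Q\in\D_k$ H\"older's inequality gives
\begin{equation}\label{far}
r_k\sum_{j<k}r_j^{\al-1}\langle g\rangle_{Q_j}=r_k\sum_{j<k}b_j\,e(Q_j)\le Ct_k\Bigl(\sum_{j\le k}e(Q_j)^q\Bigr)^{1/q}.
\end{equation}

\begin{lem}\label{Lcar}
For every $g\ge0$ in $L_{p,q}$ and every admissible $\mu$,
\[
\sum_{Q\in\D}e(Q)^q\mu(Q)\le C\|g\|^q_{L_{p,q}} .
\]
\end{lem}

\begin{proof}
For $\lambda>0$ let $\nu_k(\lambda)$ be the sum of $\mu(Q)$ over the cubes $Q\in\D_k$ with $\langle g\rangle_Q>\lambda$. Clearly $\nu_k(\lambda)\le1$. The maximal cubes $P\in\D$ with $\langle g\rangle_P>\lambda$ are disjoint and lie in the set $\{\mathcal Mg>c\lambda\}$. Denote the measure of this set by $F=F(\lambda)$. For such a cube $P\in\D_i$, \eqref{Gam} gives
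\[
\sum_{k\ge i}\frac1{\Gamma_k}\sum_{Q\in\D_k,\ Q\subset P}\mu(Q)\le C\,\frac{\mu(P)}{\Gamma_i}\le C\meas P .
\]
Hence $\sum_k\nu_k(\lambda)/\Gamma_k\le CF$. If $F=0$, all $\nu_k(\lambda)$ vanish. Otherwise, since $q\le p$,
\[
\sum_k\Gamma_k^{-q/p}\nu_k(\lambda)\le F^{q/p-1}\sum_{\Gamma_k\le1/F}\frac{\nu_k(\lambda)}{\Gamma_k}+\sum_{\Gamma_k>1/F}\Gamma_k^{-q/p}\le CF^{q/p}.
\]
Multiply by $q\lambda^{q-1}$ and integrate over $\lambda>0$. The left side becomes $\sum_Qe(Q)^q\mu(Q)$. The right side becomes $C\|\mathcal Mg\|^q_{L_{p,q}}\le C\|g\|^q_{L_{p,q}}$.
\end{proof}

\subsection{The covering argument}

The next lemma is the main step. Here $\al$ is again arbitrary.

\begin{lem}\label{Lmain}
Let $v\in\Le^\al_{p,q}$ and $\H^{\psi_*}(E)=0$. For every sufficiently small $\e>0$ there are cubes $U_i$ covering $E$ and integers $k_i\ge0$ such that
\[
\ell(U_i)\le r_{k_i},\qquad\omega_v(U_i)\le Ct_{k_i},\qquad\sum_i\psi_{k_i}\le C\e .
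\]
\end{lem}

\begin{proof}
Take $L$ and $g$ from Lemma~\ref{Lloc}. Call $P\in\D$ {\it heavy} if $\|g\|^p_{L_{p,q}(P)}>\wt(P)$. Call $Q\in\D_k$ {\it bad} in either of the following cases, and {\it good} otherwise:
\begin{itemize}
\item[(1)] for some $j\le k$ the cube $3Q_j$ contains a heavy cube of $\D_j$;
\item[(2)] $\al>1$ and $\sum_{j\le k}e(Q_j)^q>1$.
\end{itemize}

We claim that
\begin{equation}\label{good}
\omega_v(Q/L)\le Ct_k\qquad\text{for every good }Q\in\D_k .
\end{equation}
Indeed, $\|g\|_{L_{p,q}(3Q_j)}\le C\psi_j^{1/p}$ for all $j\le k$. By Lemma~\ref{Lc}, the first two terms in \eqref{loc} add up to at most $r_k+Cr_kc_k\le Ct_k$. For $\al=1$ there is no third term, and for $\al>1$ it is at most $Ct_k$ by \eqref{far}. Let $\al<1$. Then $a_{j+1}\ge M^{(\tau_*-s)/p}a_j$ by \eqref{ind}, where $s<\tau_*$. So $S_j=a_j$ grows geometrically. By H\"older's inequality and Lemma~\ref{Lc},
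\[
\sum_{j<k}r_j^{\al-1}\langle g\rangle_{Q_j}\le C\sum_{j<k}c_j\le C\sum_{j<k}a_j^{1/\beta}\le Ca_k^{1/\beta}\le C\,\frac{t_k}{r_k}.
\]
This proves \eqref{good}.

Next we cover the bad cubes. For every maximal heavy cube $P$ take the $3^n$ cubes of its generation which form $3P$, and let $\mathcal C_1$ be the family so obtained. Every cube which is bad by (1) lies in a member of $\mathcal C_1$. By \eqref{add}, the weight of $\mathcal C_1$ is at most $3^n\e^p$. By Lemmas~\ref{Lfr} and~\ref{Lcar}, there is a family $\mathcal C_2$ of weight at most $C\e^q$ such that every cube which is bad by (2) lies in one of its members.

Since $\psi_*$ is doubling, the dilated set $LE$ is $\H^{\psi_*}$-null. A set of small diameter $\delta\in(r_{k+1},r_k]$ meets at most $3^n$ cubes of $\D_k$, and $\psi_k\le C\psi_*(\delta)$. So $LE$ is covered by a family $\mathcal C_3\subset\D$ of weight at most $\e$.

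The family $\mathcal C_1\cup\mathcal C_2\cup\mathcal C_3$ has weight at most $C\e<1=\psi_0$, so it contains no cube of $\D_0$. Consider its maximal members. The parent of such a cube lies in no member of the family, and therefore it is good. These parents cover $LE$, and their total weight is at most $CM^m\e$. By \eqref{good}, their images under $x\mapsto x/L$ are the required cubes.
\end{proof}

Now let \eqref{crit} or \eqref{crit0} hold, and let $\H^\varphi(E)=0$. Then $\H^{\psi_*}(E)=0$. By Lemmas~\ref{Lmain} and~\ref{Lcov},
\[
\H^\psi_\infty(v(E))\le\sum_i\H^\psi_\infty(v(U_i))\le C\sum_i\psi_{k_i}\le C\e .
\]
Hence $\H^\psi(v(E))=0$. \qed

\section{The counterexamples (necessity in Theorems~\ref{T1}--\ref{T2} and proof of Theorem~\ref{T3})}\label{S4}

If \eqref{crit} or \eqref{crit0} fails, then $\pc\not\equiv0$, so the notation of Subsection~\ref{scales} applies. Fix $\chi\in C_0^\infty((-1,1)^n)$ with $\chi=1$ on $[-\frac12,\frac12]^n$.

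\subsection{The set in the target}

Let $N_k$ be the least power of two with $N_k\ge1/\psi_k$. Then $N_0=1$, $1\le N_k\psi_k<2$, and $n_k=N_k/N_{k-1}$ is an integer in $[1,M^m]$. Let
\[
I=\bigl\{-\tfrac{M-1}2,\,-\tfrac{M-3}2,\,\dots,\,\tfrac{M-1}2\bigr\}.
\]
For $k\ge1$ choose a set of digits $Z_k\subset I^m$ with $n_k$ elements. Let $\mathbb P$ be the product of the uniform probability measures on $Z=\prod_kZ_k$, and put
\[
y(z)=\sum_{k\ge1}t_kz_k\in\R^m\subset\R^d,\qquad z=(z_k)\in Z .
\]
Each of the $N_k$ {\it words} $(z_1,\dots,z_k)$ confines $y(z)$ to its own closed cube in a grid of side $t_k$. So for a closed set $Y$ of diameter in $(t_{k+1},t_k]$ we have $\mathbb P(y\in Y)\le3^m/N_k\le C\psi(\diam Y)$. Consequently,
\begin{equation}\label{pos}
\H^\psi(y(Z'))>0\qquad\text{whenever }\mathbb P(Z')>0 .
\end{equation}

\subsection{The basic construction for $\al\ge1$}

Here $m\le n$. Call an index $k\ge1$ {\it sparse} if $m<n$, or if $m=n$ and $n_k\le(M/4)^n$. We lift every digit $\zeta\in I^m$ to a point $\hat\zeta\in I^n$, as follows.

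If $m=n$, let $\hat\zeta=\zeta$. Split $I$ into blocks of four consecutive elements, and let $I'$ consist of the second elements of the blocks. For sparse $k$ we choose $Z_k\subset(I')^n$.

If $m<n$, split $I^m$ into its $3^m$ classes modulo $3\mathbb Z^m$. Since $M\ge3^{m+1}$, we can assign to these classes elements of $I$ at mutual distances at least $3$. Let $\iota(\zeta)$ be the element assigned to the class of $\zeta$, and put $\hat\zeta=(\zeta,\iota(\zeta),\dots,\iota(\zeta))$. Distinct lifts are then at distance at least $3$ in the maximum norm.

Take {\it slopes} $1=B_0\le B_1\le\dots$, where $B_k$ may depend on the word $(z_1,\dots,z_k)$. We impose one rule:
\begin{equation}\label{rule}
\text{if $k$ is not sparse, then for each word }B_k=B_{k-1}\text{ or }B_k\ge2B_{k-1}.
\end{equation}
Put
\[
x_k=\sum_{i=1}^k\frac{t_i\hat z_i}{B_{i-1}},\qquad x(z)=\lim_{k\to\infty}x_k,\qquad\ell_k=\frac{t_k}{B_k}.
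\]
Let $P_k\subset P_k'$ be the closed cubes with centre $x_k$ and sides $\ell_k$ and $t_k/B_{k-1}$, and let $P_0=[-\frac12,\frac12]^n$. Then $P_k'$ is one of the $M^n$ equal subcubes of $P_{k-1}$. So $x(z)\in P_k$, and the cubes $P'_k$ of distinct words of length $k$ have disjoint interiors.

Call a word of length $k$ {\it active} if $B_k>B_{k-1}$. Define $u_0(x)=x\chi(x)$ and
\[
u_k(x)=\sum_{\text{active words}}(B_k-B_{k-1})\,(x-x_k)\,\chi\Bigl(\frac{x-x_k}{\ell_k}\Bigr),\qquad v=\pi\circ\sum_{k\ge0}u_k ,
\]
where $\pi:\R^n\to\R^m$ is the projection onto the first $m$ coordinates.

\begin{lem}\label{Lcon}
The terms of $u_k$ have disjoint supports, $v$ is continuous, and $v(x(z))=y(z)$ for all $z\in Z$.
\end{lem}

\begin{proof}
The term of an active word is supported in the interior of $2P_k$. We claim that these open cubes are disjoint, and that each of them misses the cubes $P_k$ of all other words.

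If $k$ is not sparse, this holds because $2P_k\subset P_k'$ for active words, by \eqref{rule}. If $k$ is sparse, the cubes $2P_k$ of all words have disjoint interiors. Indeed, for words with a common parent $P_{k-1}$ this follows from the choice of the digits and lifts. For other words it follows from $2P_k\subset P_{k-1}$ if $m=n$. If $m<n$, all indices are sparse, and it follows by induction from $2P_k\subset2P_{k-1}$.

By the claim, $|u_k|\le Ct_k$, so the series converges uniformly. Also by the claim, $u_k(x(z))=(B_k-B_{k-1})(x(z)-x_k)$, where $B_{-1}=0$. Hence
\[
\sum_{k\ge0}u_k(x(z))=\sum_{k\ge0}(B_k-B_{k-1})\sum_{i>k}\frac{t_i\hat z_i}{B_{i-1}}=\sum_{i\ge1}t_i\hat z_i .\qedhere
\]
\end{proof}

Suppose now that the slopes do not depend on the word, and put $V_k=N_k\ell_k^n$. The ratio $V_k/V_{k-1}=n_kM^{-n}(B_{k-1}/B_k)^n$ never exceeds $1$. By \eqref{rule}, it is at most $\frac12$ if $B_k>B_{k-1}$. So Lemma~\ref{Lsum} applies to the nonzero $u_k$, $k\ge1$, with $h_k=(B_k-B_{k-1})\ell_k$. It shows that $v\in\Le^\al_{p,q}$ if $(\gamma_k)\in l_q$, where
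\begin{equation}\label{cost}
\gamma_k=h_k\ell_k^{-\beta}N_k^{1/p}\le\frac2{a_k}\Bigl(1-\frac{B_{k-1}}{B_k}\Bigr)B_k^\beta .
\end{equation}
The set $E=x(Z)$ is covered by $N_k$ cubes of side $\ell_k$, and $\H^\psi(v(E))>0$ by \eqref{pos}.

\subsection{Necessity in Theorem~\ref{T1}}

Let \eqref{dcrit} fail. Then there are indices $1\le k_1<k_2<\dots$, increasing as fast as we please, with $\varphi(r_{k_j})\le2^{-j-jn/\beta}\psi_{k_j}$. It suffices to obtain $v\in\Le^\al_{p,q}$ together with
\begin{equation}\label{goal}
\ell_{k_j}\le C\,2^{j/\beta}r_{k_j}.
\end{equation}
Indeed, $E$ is then covered by $C2^{jn/\beta}N_{k_j}$ sets of diameter at most $r_{k_j}$. So $\H^\varphi_\infty(E)\le C2^{-j}$ for all $j$, and $\H^\varphi(E)=0$.

\medskip
{\sc Case $\al>1$.} If $k$ is not sparse, then $\psi_k/\psi_{k-1}\le2/n_k\le2(4/M)^n$, and \eqref{M} gives $a_k\le a_{k-1}/2$. Hence
\[
S_k\le2(1+S_k'),
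\]
where $S'_k$ is the $l_{q'}$-norm of the numbers $a_i$ with sparse $i\le k$. By duality there is a nonnegative sequence $\xi^{(j)}$, supported on the sparse indices $i\le k_j$, with $\|\xi^{(j)}\|_{l_q}\le1$ and $\sum_ia_i\xi_i^{(j)}=S'_{k_j}$. Put
\[
\xi=\sum_{j\ge1}2^{-j}\xi^{(j)}\in l_q,\qquad B_k^\beta=1+\sum_{i=1}^ka_i\xi_i .
\]
The slopes change only at sparse indices, so \eqref{rule} holds. Since $1-\lambda\le C(1-\lambda^\beta)$ on $[0,1]$, \eqref{cost} gives
\[
\gamma_k\le C\,(B_k^\beta-B_{k-1}^\beta)/a_k=C\xi_k .
\]
Thus $v\in\Le^\al_{p,q}$. Finally, $B_{k_j}^\beta\ge2^{-j}(1+S'_{k_j})\ge2^{-j-1}S_{k_j}$, which gives \eqref{goal}.

\medskip
{\sc Case $\al=1$.} Now $\tau_*=n\ge m$, so $a_k$ is nondecreasing and $S_k=a_k$. If this sequence is bounded, take $B_k=1$ for all $k$. Otherwise take $B_k=1$ for $k<k_1$ and $B_k=(2^{-j}a_{k_j})^{1/\beta}$ for $k_j\le k<k_{j+1}$. If the $k_j$ increase fast enough, each new value is at least twice the previous one. Then \eqref{rule} and \eqref{goal} hold, $\gamma_{k_j}\le2^{1-j}$, and all other $\gamma_k$ vanish.

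\medskip
{\sc Case $\al<1$.} Here $m=d$ may exceed $n$, and we use translations instead of slopes. Again $S_k=a_k$. Put
\begin{equation}\label{rbar}
\bar r_k=t_ka_k^{-1/\beta}=\bigl(t_k\psi_k^{-1/p}\bigr)^{1/\beta},
\end{equation}
and define
\[
\ell_k=\bar r_k\,\min_{j\ge1}2^{\,j/\beta+|k-k_j|},\qquad V_k=N_k\ell_k^n .
\]
Since $\bar r_k\le2r_k$, \eqref{goal} holds. We have $\bar r_k^{\,n}/\psi_k=(t_k^n\psi_k^{-\al})^{1/\beta}$, and $\ell_k/\bar r_k$ changes at most by the factor $2$ at each step. So \eqref{ind} and \eqref{M} give
\[
V_k/V_{k-1}\le2^{n+1}M^{-(n-\al s)/\beta}\le4^{-n}.
\]
In other words, $4n_k^{1/n}\ell_k\le\ell_{k-1}$. Hence a cube of side $\ell_{k-1}$ contains $n_k$ cubes of side $2\ell_k$ with disjoint interiors. By induction we attach to each word of length $k$ a closed cube $P_k$ with side $\ell_k$ and centre $x_k$, so that the cubes $2P_k$ have disjoint interiors and $2P_k\subset P_{k-1}$. Put $x(z)=\lim x_k$, $E=x(Z)$ and
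\[
v=\sum_{k\ge1}u_k,\qquad u_k(x)=t_k\sum_{\text{words}}z_k\,\chi\Bigl(\frac{x-x_k}{\ell_k}\Bigr).
\]
The series converges uniformly and $v(x(z))=y(z)$, so $\H^\psi(v(E))>0$. Lemma~\ref{Lsum} applies with $h_k=t_k$ and
\[
\gamma_k=t_k\ell_k^{-\beta}N_k^{1/p}\le2(\bar r_k/\ell_k)^\beta\le2\sum_j2^{-j-\beta|k-k_j|}.
\]
This sequence is summable, so $v\in\Le^\al_{p,q}$. Theorem~\ref{T1} is proved. \qed

\subsection{Necessity in Theorem~\ref{T2}}

Now $\beta=0$ and $r_k=t_k$. If \eqref{dcrit} fails, the basic construction with $B_k=1$ gives a smooth $v$ and $\H^\varphi(E)=0$. If $\sup_ka_k=\infty$, choose $k_1<k_2<\dots$ with $a_{k_j}\ge2^j$. Let the slope change only at these indices, each time by a factor which is at least $2$ and so large that $N_{k_j}\varphi(\sqrt n\,\ell_{k_j})\le1/j$. Then $\H^\varphi(E)=0$. By \eqref{cost}, $\gamma_{k_j}\le2^{1-j}$, so $v\in\Le^\al_{p,1}$. \qed

\subsection{Proof of Theorem~\ref{T3}}

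Put $\sigma=\sigma(\tau)$ and $\psi(t)=t^\sigma$. Since $\sigma\le\max(\tau,\tau_*)\le n$, we have $\sigma\le m$. For $q\le p$ the assertion follows from Theorem~\ref{T1}, Remark~\ref{R1} and Corollary~\ref{C1}(ii).

Let $q>p$ and $1<p_0<p$. Since $K_\al$ is smooth off the origin, a mapping in $\Le^\al_{p,q}$ agrees on any given ball with a mapping in $\Le^\al_{p_0}$. Condition (a) and the inequality $\al p>n$ persist for $p_0$ close to $p$. So (a) is sufficient. If $\tau=\tau_*<n$, the property fails already in $\Le^\al_p\subset\Le^\al_{p,q}$.

It remains to find a counterexample for $\tau<\tau_*$ and $q>p$. In this case $a_k\to\infty$, and the numbers \eqref{rbar} satisfy $\bar r_k^{\,\tau}=\psi_k$. Fix $\eta>0$ with $\eta\beta<\frac1p-\frac1q$. For indices $0=k_0<k_1<\dots$ and $j\ge1$ put
\[
\lambda_j=j^{-\eta}\,\bar r_{k_j},\qquad A_j=t_{k_j}/\lambda_j=j^\eta a_{k_j}^{1/\beta},\qquad V_j=N_{k_j}\lambda_j^n/j,
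\]
and let $A_0=1$. As $\tau<n$, we can choose the indices so that $A_j\ge2A_{j-1}$, $V_{j+1}\le V_j/2$ and $N_{k_j}\ge jN_{k_{j-1}}$. By the last inequality there is an event $G_j\subset Z$, depending only on the digits $z_i$ with $k_{j-1}<i\le k_j$, such that $\frac1{2j}\le\mathbb P(G_j)\le\frac1j$.

Use the basic construction with $B_{k_j}=A_j$ on $G_j$, and $B_k=B_{k-1}$ in all other cases. Rule \eqref{rule} holds. There are at most $N_{k_j}/j$ active words of length $k_j$, and their cubes have side $\lambda_j$. Lemma~\ref{Lsum} applies to the functions $u_{k_j}$ with $h_j=t_{k_j}$ and
\[
\gamma_j=t_{k_j}\lambda_j^{-\beta}(N_{k_j}/j)^{1/p}\le2j^{\eta\beta-1/p}.
\]
This sequence is in $l_q$, so $v\in\Le^\al_{p,q}$.

The events $G_j$ are independent. By the Borel--Cantelli lemma, the set $Z'$ of points lying in infinitely many of them has probability one. So $E=x(Z')$ satisfies $\H^\sigma(v(E))>0$ by \eqref{pos}. On the other hand, for every $J$,
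\[
\H^\tau_\infty(E)\le C\sum_{j\ge J}\frac{N_{k_j}}j\,\lambda_j^\tau\le C\sum_{j\ge J}j^{-1-\eta\tau}.
\]
Hence $\H^\tau(E)=0$. \qed

\section{Proof of the Fubini type Theorem~\ref{T4}}

Take the cubes $U_i$ from Lemma~\ref{Lmain}. In $\R^d$ consider the nested grids of dyadic cubes of side $t_k$, with the weights $\psi_k^\theta$. For a cube $T$ of the $k$-th grid put
\[
f(T)=\e^{-1/2}\,\psi_k^{1-\theta}\cdot\#\{i:\ k_i=k,\ v(U_i)\cap T\ne\emptyset\}.
\]
By Lemma~\ref{Lcov}, $v(U_i)$ meets at most $C$ cubes of side $t_{k_i}$. Therefore
\[
\sum_Tf(T)\wt(T)\le C\e^{-1/2}\sum_i\psi_{k_i}\le C\e^{1/2}.
\]
For small $\e$, Lemma~\ref{Lfr} gives a set $Y_\e\subset\R^d$ with $\H_\infty^{\pc^\theta}(Y_\e)\le C\e^{1/2}$ such that $\sum_{T\ni y}f(T)\le1$ for $y\notin Y_\e$. For these $y$,
\[
\H_\infty^{\psi_*^{1-\theta}}\bigl(E\cap v^{-1}(y)\bigr)\le C\sum_{i:\ y\in v(U_i)}\psi_{k_i}^{1-\theta}\le C\e^{1/2}.
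\]
Let $\e$ run through the numbers $4^{-l}$. The points lying in infinitely many of the sets $Y_\e$ form an $\H^{\pc^\theta}$-null set. For all other $y$ the content above is zero. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{Lloc}]
Let $v=K_\al*f$ and $w(x)=v(x/L)$. Then $\omega_v(Q/L)=\omega_w(Q)$. Note that a mapping which is $A$-Lipschitz on $Q$ contributes at most $CAr_k$ to $\omega_w(Q)$.

If $\tau_*<0$, then $v$ is Lipschitz by the Sobolev embedding theorem, and we take $g=0$ and $L$ large. Let $\tau_*\ge0$, so that $\al<n+1$. Write $f=f_1+f_2$, where $f_1\in C_0^\infty$ and $\|f_2\|_{L_{p,q}}\le c\e$ with a small $c\le1$. Let $L\ge1$ exceed the Lipschitz constant of $K_\al*f_1$. Then
\[
w=w_1+K*\tilde f,\qquad K(y)=L^{\al-n}K_\al(y/L),\qquad\tilde f(y)=L^{-\al}f_2(y/L),
\]
where $w_1$ is $1$-Lipschitz and $\|\tilde f\|_{L_{p,q}}\le c\e L^{-\beta}$.

Let $\al=1$. The operator $f\mapsto\nabla(K_1*f)$ is bounded on every $L_\nu$, $1<\nu<\infty$ \cite[Chapter V, \S3]{St}, and hence on $L_{p,q}$. So $g=|\nabla(K*\tilde f)|$ has norm at most $Cc\e L^{-\beta}\le\e$. Now \eqref{loc} follows from the inequality $\|g\|_{L_{n,1}(Q)}\le Cr_k^\beta\|g\|_{L_{p,q}(Q)}$, which holds both for $p>n$ and for $p=n$, $q=1$.

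Let $\al\ne1$, and put $g=|\tilde f|$. We use the standard bounds
\[
|\nabla K_\al(y)|\le C|y|^{\al-1-n}e^{-|y|/2}\ \ (\al<n+1),\qquad K_\al(y)\le C|y|^{\al-n}\ \ (\al<n);
\]
see \cite[Section 1.2]{AH}. Since $\al-1-n=\beta-1-n/p'$ and $\beta\ge0$, the first one gives
\begin{equation}\label{ker}
|\nabla K(y)|\le C|y|^{\al-1-n},\qquad|\nabla K(y)|\le CL^\beta|y|^{-1-n/p'}.
\end{equation}
Let $x\in Q$. Outside $3Q_0$ we have $|x-y|\ge1$, and we use the second bound in \eqref{ker} with H\"older's inequality. On $3Q_j\setminus3Q_{j+1}$ we have $|x-y|\ge r_{j+1}\ge cr_j$, and we use the first bound. This yields
\[
\int_{\R^n\setminus3Q}|\nabla K(x-y)|\,g(y)\,dy\le CL^\beta\|g\|_{L_p}+C\sum_{j<k}r_j^{\al-1}\langle g\rangle_{Q_j}.
\]
Here $L^\beta\|g\|_{L_p}\le C$. So $w_1+K*(1_{\R^n\setminus3Q}\tilde f)$ is accounted for by the first and third terms of \eqref{loc}.

It remains to show that $w'=K*(1_{3Q}\tilde f)$ satisfies $\omega_{w'}(Q)\le Cr_k^\beta\|g\|_{L_{p,q}(3Q)}$. For $\al<1$ this follows from $K(y)\le C|y|^{\al-n}$ and H\"older's inequality, because $\beta>0$. For $\al>1$ we have $|\nabla w'|\le CI_{\al-1}(1_{3Q}g)$, where $I_{\al-1}$ is the Riesz potential. By scaling it suffices to know that $I_{\al-1}$ is bounded from $L_{p,q}(3Q)$ to $L_{n,1}(Q)$ for a unit cube $Q$. If $\beta>0$, there is $\nu>n$ with $0\le\frac1p-\frac1\nu<\frac{\al-1}n$, and Young's inequality gives boundedness from $L_p(3Q)$ to $L_\nu(Q)\subset L_{n,1}(Q)$. If $\beta=0$, then $q=1$ and $\frac1p-\frac1n=\frac{\al-1}n$. In this case $I_{\al-1}:L_{p,1}\to L_{n,1}$ by the Hardy--Littlewood--Sobolev theorem and real interpolation.
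\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lcov}]
For a continuous Sobolev function $f$ on a cube $U$ one has
\begin{equation}\label{stein}
\diam f(U)\le C\|\nabla f\|_{L_{n,1}(U)}
\end{equation}
(see \cite{St2,KKM}). This gives the first assertion for $\al\ge1$; for $\al<1$ it is the definition. For the second assertion it suffices to cover $v(U)$, for each $u\le t$, by $C(A)(t/u)^m$ sets of diameter at most $u$. If $m=d$, this is possible by the first assertion.

Let $m=n<d$, so that $\al\ge1$. Take a maximal set of points $y_1,\dots,y_N\in v(U)$ at mutual distances at least $u/2$. The balls $B(y_i,u/2)$ cover $v(U)$, and we may assume that $N\ge2$. The function $f_i=\min(|v-y_i|,u/4)$ takes the values $0$ and $u/4$ on $U$. Almost everywhere on $U$ we have $|\nabla f_i|\le1_{F_i}|\nabla v|$, where the sets $F_i=\{x\in U:|v(x)-y_i|<u/4\}$ are disjoint. By \eqref{stein} and \eqref{add},
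\[
N(u/4)^n\le C\sum_i\|\nabla v\|^n_{L_{n,1}(F_i)}\le C(At)^n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lsum}]
This is the usual argument of real interpolation. Write $u_j=K_\al*g_j$ and $l=\lfloor\al\rfloor+1$. For $1<\nu<\infty$, the interpolation inequality for potential spaces \cite[Theorem 6.4.5]{BL} gives
\[
\|g_j\|_{L_\nu}\le C\|u_j\|_{L_\nu}^{1-\al/l}\|u_j\|_{W^l_\nu}^{\al/l}\le Ch_j\ell_j^{-\al}V_j^{1/\nu}=C\gamma_jV_j^{1/\nu-1/p},
\]
where $C$ depends also on $A$ and $\nu$. Choose $1<p_0<p<p_1<\infty$ with $\frac1{p_0}-\frac1p=\frac1p-\frac1{p_1}=:\delta$. The series $g=\sum g_j$ converges in $L_{p_0}$, and $\sum u_j=K_\al*g$.

Let $g^*$ be the nonincreasing rearrangement of $|g|$, and let $V>0$. Apply Chebyshev's inequality in $L_{p_0}$ to the sum of the $g_j$ with $V_j\le V$, and in $L_{p_1}$ to the sum of the others. We obtain
\[
V^{1/p}g^*(2V)\le C\sum_j\gamma_j\min(V_j/V,\,V/V_j)^\delta .
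\]
Take $V=2^i$, $i\in\mathbb Z$. Each interval $[2^i,2^{i+1})$ contains at most one $V_j$. So Young's inequality for sequences gives
\[
\|g\|_{L_{p,q}}\sim\bigl\|\bigl(2^{i/p}g^*(2^{i+1})\bigr)_i\bigr\|_{l_q}\le C\|(\gamma_j)\|_{l_q}.\qedhere
\]
\end{proof}

\end{document}
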